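\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[lemma]{Remark}}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ppp}{\partial}

\title{An elementary proof of uniqueness for a degenerate diffusion
coefficient in a parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a degenerate diffusion coefficient $x^\alpha a(x)$
in a one-dimensional parabolic equation from one boundary observation.
Cannarsa, Doubova and Yamamoto proved uniqueness by passing to a wave equation
and applying Carleman estimates. We prove their theorem using only eigenfunction
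expansions and Gronwall's inequality. The two solutions are compared mode by
mode, and the sum of the resulting estimates is a Volterra inequality for the
difference of the coefficients.

A short supplement covers strong degeneracy and initial values with
non-degenerate critical points, and gives uniqueness on the whole interval.
\end{abstract}

\section{Introduction}

This paper deals with an inverse problem for the weakly degenerate parabolic
equation
\begin{equation}\label{eq.main}
\left\{\begin{array}{ll}
\ppp_t u-\ppp_x(x^{\alpha}a(x)\ppp_x u)=0, & (x,t)\in(0,1)\times(0,T),\\[1mm]
u(0,t)=0,\quad u(1,t)=0, & t\in(0,T),\\[1mm]
u(x,0)=u_0(x), & x\in(0,1),
\end{array}\right.
\end{equation}
where $0<\alpha<1$ and $a\in C^1([0,1])$ is positive on $[0,1]$. In the strongly
degenerate case $1\le\alpha<2$, which appears only in the last section, the
condition $u(0,t)=0$ is replaced by
\begin{equation}\label{eq.strong}
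x^\alpha\ppp_xu(x,t)|_{x=0}=0,\quad t\in(0,T).
\end{equation}
The initial value is known, and the coefficient $x^\alpha a(x)$ is to be found
from $\ppp_xu(1,t)$, $0<t<t_0$. We treat two situations.

\begin{description}
\item[No critical points:] if $u_0'$ does not vanish on $[\ep_1,1]$, the
observation determines the coefficient on $[\ep_1,1]$
(see Section~\ref{sec.main}). This is the main uniqueness theorem of Cannarsa,
Doubova and Yamamoto~\cite[Theorem~4.2]{CDY}, and our purpose is to give it a
simpler proof.
\item[Non-degenerate critical points:] the conclusion persists if $u_0'$ has
simple zeros, for all powers in $(0,2)$ and down to $\ep_1=0$
(see Section~\ref{sec.whole}).
\end{description}

The proof in~\cite{CDY}, the only earlier one that we know, follows a scheme of
Klibanov~\cite{Kl}. It establishes higher regularity for a degenerate wave
equation and transfers the data to that equation by the Reznitskaya transform.
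It then applies the method of Bukhgeim and Klibanov~\cite{BK}, with two Carleman
estimates, on a chain of short intervals linked by unique continuation.

For non-degenerate equations in one dimension, Pierce~\cite{Pi} and Suzuki and
Murayama~\cite{SM} reduced coefficient problems to inverse spectral theory, which
requires the eigenmodes to be excited. Imanuvilov and Yamamoto determined a
zeroth-order coefficient under pointwise conditions on the initial value instead.
They used elliptic Carleman estimates in~\cite{IY1}, for very smooth initial
values in any dimension, and transformation operators together with parabolic
unique continuation in~\cite{IY2,IY3}. In these three papers the principal
coefficient is known. For degenerate equations, Cannarsa, Danesi and
Doubova~\cite{CDD} recovered the point and the power of degeneracy from explicit
expansions in Bessel functions.

\medskip
Our proof needs no wave equation, integral transform, Carleman estimate,
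transformation operator or unique continuation theorem, and it treats the whole
interval $[\ep_1,1]$ at once. Its main point is an estimate for two ordinary
differential equations with equal Cauchy data (Lemma~\ref{lem.mode}). The
constant grows only linearly with the eigenvalue, so that the estimate can be
summed over the spectrum.

The ingredients have precedents. Matching the boundary values of the modes is
classical; see~\cite{SM} and, for a version that allows missing modes,
\cite[Section~3]{IY1}. Lemma~\ref{lem.mode} is a fixed-frequency form of the
sidewise energy estimate for one-dimensional waves, for which see
Symes~\cite{Sy} and Sara\c{c} and Zuazua~\cite{SZ}. Reading the unknown
coefficient from the solution at $t=0$ is part of the method of~\cite{BK}, and
Volterra inequalities are a standard tool for one-dimensional hyperbolic inverse
problems, as in Romanov~\cite{Ro}. Our contribution is to obtain such an
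inequality directly from the modes of the parabolic problem.

\medskip
Section~\ref{sec.prelim} collects the facts about the direct problem that we
need. In Section~\ref{sec.main} we state and prove the main theorem.
Section~\ref{sec.whole} contains the supplement, on which the main proof does
not depend.

\section{Preliminaries}\label{sec.prelim}

Let $H$ be the real space $L^2(0,1)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. Let $0<\alpha<1$ and $p(x)=x^\alpha a(x)$. The energy space
\[
H^1_\alpha=\{w\in W^{1,1}(0,1):\ x^{\alpha/2}w'\in H,\ w(0)=w(1)=0\}
\]
is a Hilbert space for the scalar product $[w,z]=\int_0^1pw'z'\,dx$, and it is
dense in $H$. We put
\begin{equation}\label{eq.A}
Aw=-(pw')',\qquad D(A)=\{w\in H^1_\alpha:\ pw'\in H^1(0,1)\}.
\end{equation}
For $w\in H^1_\alpha$ and $h\in H$, integration by parts shows that
\begin{equation}\label{eq.form}
w\in D(A)\ \text{ and }\ Aw=h
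\quad\Longleftrightarrow\quad
[w,z]=(h,z)\ \text{ for all } z\in H^1_\alpha .
\end{equation}
Thus $A$ is the self-adjoint operator associated with the form $[\cdot,\cdot]$.
As in~\cite{CDY}, the solution of \eqref{eq.main} is the semigroup solution
$u_{a,\alpha}(\cdot,t)=e^{-tA}u_0$, which is defined for all $t\ge0$.

The following two facts are standard.

\begin{lemma}\label{lem.spec}
{\rm(i)} The space $H$ has an orthonormal basis of eigenfunctions of $A$. The
eigenvalues $\la_n$ are positive and satisfy $\sum_n1/\la_n<\infty$.

\noindent
{\rm(ii)} Every $w\in D(A)$ satisfies $\max_{[0,1]}|pw'|\le\|Aw\|$.
\end{lemma}

\noindent
\textbf{Proof of Lemma~\ref{lem.spec}.}
(i) Let $(h_n)$ be any orthonormal system in $H^1_\alpha$. The functions
$\sqrt p\,h_n'$ are orthonormal in $H$, and
$-h_n(x)=(p^{-1/2}\mathbf 1_{(x,1)},\sqrt p\,h_n')$. Bessel's inequality gives
$\sum_nh_n(x)^2\le\int_x^1dy/p(y)$, whence
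\[
\sum_n\|h_n\|^2\le\int_0^1\frac{y}{p(y)}\,dy<\infty .
\]
So the embedding $H^1_\alpha\subset H$ is Hilbert--Schmidt, and in particular
compact. The spectral theorem provides an orthonormal basis $(e_n)$ of $H$ with
$Ae_n=\la_ne_n$ and $\la_n>0$. Now take $h_n=e_n/\sqrt{\la_n}$.

(ii) By Rolle's theorem, $pw'$ vanishes at some point. Integrate $(pw')'=-Aw$
from that point.
\hfill$\square$

\bigskip
Let $u_0\in D(A^2)$. For $\la>0$, let $U_\la$ be the orthogonal projection of
$u_0$ onto $\ker(A-\la)$, so that $U_\la=0$ if $\la$ is not an eigenvalue. Summing
over the distinct eigenvalues, we have
$\sum\la^4\|U_\la\|^2=\|A^2u_0\|^2$, and Lemma~\ref{lem.spec} gives
\begin{equation}\label{eq.abs}
\sum_\la\max_{[0,1]}|pU_\la'|\le\sum_\la\la\|U_\la\|
\le\Big(\sum_\la\la^{-2}\Big)^{1/2}\|A^2u_0\|<\infty .
\end{equation}
The series $e^{-tA}u_0=\sum e^{-\la t}U_\la$ converges in $D(A)$ for every
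$t\ge0$. By Lemma~\ref{lem.spec}~(ii), it follows that
\begin{equation}\label{eq.exp}
\ppp_xu_{a,\alpha}(x,t)=\sum_\la e^{-\la t}U_\la'(x),
\qquad 0<x\le1,\quad t\ge0 .
\end{equation}

\section{Reconstruction by eigenfunction expansions}\label{sec.main}

\subsection{Uniqueness result}

We use the admissible sets of~\cite{CDY}. Let $\mathcal A_0$ consist of the
triples $(a,\alpha,u_0)\in C^3([0,1])\times(0,1)\times C^4([0,1])$ for which,
with $p=x^\alpha a$, both $w=u_0$ and $w=(pu_0')'$ satisfy
\begin{equation}\label{eq.A0}
w\in W^{1,1}(0,1),\quad \sqrt p\,w'\in L^2(0,1),\quad pw'\in H^1(0,1),\quad
w(0)=w(1)=0 .
\end{equation}
Given $\ep_0,\ep_1\in(0,1)$, $\delta_0,\delta_1>0$ and a positive function
$a_0\in C^2([0,1])$, let
\begin{align*}
\mathcal A(\ep_0,\ep_1,\delta_0,\delta_1)
=\{(a,\alpha,u_0)\in\mathcal A_0:\ & a\ge\delta_0\text{ on }[0,1],\quad
a=a_0\text{ on }[1-\ep_0,1],\\
& |u_0'|\ge\delta_1\text{ on }[\ep_1,1]\}.
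\end{align*}

\begin{theorem}[Cannarsa, Doubova and Yamamoto]\label{th.main}
Suppose that $(a,\alpha,u_0)$ and $(b,\beta,u_0)$ belong to
$\mathcal A(\ep_0,\ep_1,\delta_0,\delta_1)$, and let $t_0>0$ be arbitrary. If
\begin{equation}\label{eq.data}
\ppp_xu_{a,\alpha}(1,t)=\ppp_xu_{b,\beta}(1,t),\qquad 0<t<t_0,
\end{equation}
then $x^\alpha a(x)=x^\beta b(x)$ for $\ep_1\le x\le1$.
\end{theorem}

\begin{remark}
Since $a=b>0$ near $x=1$, the conclusion also gives $\alpha=\beta$, and hence
$a=b$ on $[\ep_1,1]$.
\end{remark}

\subsection{Proof of Theorem~\ref{th.main}}\label{sec.proof}

We write
\[
p=x^\alpha a,\qquad q=x^\beta b,\qquad f=p-q,
\]
and denote by $A$ and $B$ the operators \eqref{eq.A} with coefficients $p$ and
$q$. Condition \eqref{eq.A0} says exactly that $w\in D(A)$. The hypotheses
therefore imply
\begin{equation}\label{eq.hyp}
a,b\in C^1([0,1]),\quad a,b>0\text{ on }[0,1],\quad a(1)=b(1),\quad
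u_0\in D(A^2)\cap D(B^2).
\end{equation}
Apart from \eqref{eq.data} and the lower bound for $|u_0'|$, nothing else will be
used.

Let $\Lambda$ be the union of the spectra of $A$ and $B$. By
Lemma~\ref{lem.spec},
\[
S:=\sum_{\la\in\Lambda}\frac1\la<\infty .
\]
In particular, $\Lambda$ can be arranged in an increasing sequence. For
$\la\in\Lambda$, let $U_\la$ and $V_\la$ be the orthogonal projections of $u_0$
onto $\ker(A-\la)$ and $\ker(B-\la)$. Either of them may be zero. In every case
\begin{equation}\label{eq.ode}
-(pU_\la')'=\la U_\la,\qquad -(qV_\la')'=\la V_\la,\qquad U_\la(1)=V_\la(1)=0 .
\end{equation}
We shall work with the difference of the modes and the difference of their
fluxes,
\[
W_\la=U_\la-V_\la,\qquad F_\la=pU_\la'-qV_\la' .
\]
The proof has three steps. We show that these functions vanish at $x=1$, estimate
them in terms of $f$, and sum over $\la$.

\subsubsection{First Step: Cauchy data of the modes}

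\begin{lemma}\label{lem.data}
For every $\la\in\Lambda$ we have $W_\la(1)=F_\la(1)=0$.
\end{lemma}

\noindent
\textbf{Proof of Lemma~\ref{lem.data}.}
The boundary conditions give $W_\la(1)=0$. Since $p(1)=q(1)$, it follows from
\eqref{eq.exp} and \eqref{eq.data} that
\[
\sum_{\la\in\Lambda}F_\la(1)e^{-\la t}=0,\qquad 0<t<t_0 .
\]
By \eqref{eq.abs} the coefficients are absolutely summable. The sum is thus
holomorphic for $\operatorname{Re}t>0$, and so it vanishes for all $t>0$. If
$\mu$ were the least element of $\Lambda$ with $F_\mu(1)\ne0$, then multiplying by
$e^{\mu t}$ and letting $t\to\infty$ would give $F_\mu(1)=0$, a contradiction.
\hfill$\square$

\subsubsection{Second Step: Estimate for one mode}

\begin{lemma}\label{lem.mode}
Let $0<\ep<1$ and $K=\max_{[\ep,1]}(1+|p'|)/p$. For every $\la\in\Lambda$,
\begin{equation}\label{eq.mode}
F_\la(x)^2+\la p(x)W_\la(x)^2\le e^K\la\int_x^1f^2|V_\la'|^2\,dy,
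\qquad \ep\le x\le1 .
\end{equation}
\end{lemma}

\noindent
\textbf{Proof of Lemma~\ref{lem.mode}.}
We omit the index $\la$. By \eqref{eq.ode}, the functions $F$ and $W$ belong to
$C^1([\ep,1])$ and satisfy
\begin{equation}\label{eq.sys}
F'=-\la W,\qquad pW'=F-fV' .
\end{equation}
Put $E=F^2+\la pW^2$. In its derivative the terms containing $FW$ cancel:
\[
E'=-2\la FW+\la p'W^2+2\la W(F-fV')=\la p'W^2-2\la fV'W .
\]
Consequently
\[
-E'\le\la(1+|p'|)W^2+\la f^2|V'|^2\le KE+\la f^2|V'|^2,
\]
and so $-(e^{Kx}E)'\le e^K\la f^2|V'|^2$. Since $E(1)=0$ by
Lemma~\ref{lem.data}, integration over $(x,1)$ gives \eqref{eq.mode}.
\hfill$\square$

\subsubsection{Third Step: Summation over the modes}

The two solutions have the same initial value. At $t=0$, the expansion
\eqref{eq.exp} therefore gives
\[
\sum_{\la\in\Lambda}F_\la=pu_0'-qu_0'=fu_0'\quad\text{on }(0,1].
\]
By the Cauchy--Schwarz inequality,
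\begin{equation}\label{eq.cs}
f(x)^2u_0'(x)^2\le S\sum_{\la\in\Lambda}\la F_\la(x)^2,\qquad 0<x\le1 .
\end{equation}
Set $g_k=\sum_{\la\in\Lambda}\la^k|V_\la'|^2$. Since
$\int_0^1q|V_\la'|^2\,dx=\la\|V_\la\|^2$ and $u_0\in D(B^2)$, we have
\begin{equation}\label{eq.g}
\int_0^1qg_k\,dx=\sum_{\la\in\Lambda}\la^{k+1}\|V_\la\|^2<\infty,
\qquad k\le3 .
\end{equation}
In particular $g_2\in L^1(\ep_1,1)$. We insert \eqref{eq.mode}, with $\ep=\ep_1$,
into \eqref{eq.cs}. All terms are non-negative, so the sum and the integral can be
exchanged. As $|u_0'|\ge\delta_1$ on $[\ep_1,1]$, we obtain
\[
f(x)^2\le\frac{Se^K}{\delta_1^2}\int_x^1g_2(y)f(y)^2\,dy,
\qquad \ep_1\le x\le1 .
\]
Here $f$ is continuous and $g_2$ is integrable, so Gronwall's inequality yields
$f=0$ on $[\ep_1,1]$. This proves Theorem~\ref{th.main}.
\hfill$\square$

\section{Reconstruction on the whole interval}\label{sec.whole}

\subsection{Uniqueness result}

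When $0<\alpha<1$, every admissible $u_0$ has a critical point in $(0,1)$, by
Rolle's theorem. Uniqueness on $[0,1]$ therefore cannot be reached by letting
$\ep_1\to0$ in Theorem~\ref{th.main}. In particular, the condition $|u_0'|>0$ on
$(0,1]$ in~\cite[Theorem~4.4]{CDY} is not met by any element of $\mathcal A_0$.
However, Lemma~\ref{lem.mode} allows us to cross a simple zero of $u_0'$. For a
zeroth-order coefficient, simple zeros of $u_0$ were crossed in~\cite{IY3}, by a
similar cancellation of the distance to the zero.

We include strong degeneracy. For $1\le\alpha<2$, the space $H^1_\alpha$ consists
of the $w\in H$ that are locally absolutely continuous on $(0,1]$ and satisfy
$x^{\alpha/2}w'\in H$ and $w(1)=0$. The operator $A$ is again given by
\eqref{eq.A}, and $u_{a,\alpha}(\cdot,t)=e^{-tA}u_0$ is the solution with the
boundary condition \eqref{eq.strong}. For either type of degeneracy,
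$u_0\in D(A^2)$ implies $u_0\in C^2((0,1])$.

\begin{theorem}\label{th.whole}
Let $\alpha,\beta\in(0,2)$, $\ep_1\in[0,1)$ and $t_0>0$. Assume \eqref{eq.data},
\eqref{eq.hyp} and
\begin{equation}\label{eq.morse}
|u_0'(x)|+|u_0''(x)|>0,\qquad \ep_1<x\le1 .
\end{equation}
Then $x^\alpha a(x)=x^\beta b(x)$ for $\ep_1\le x\le1$. If $\ep_1=0$, then
$\alpha=\beta$ and $a=b$ on $[0,1]$.
\end{theorem}

\begin{remark}
The function $u_0(x)=x^4(1-x)(5-4x)$ satisfies \eqref{eq.morse} with $\ep_1=0$,
because $u_0'(x)=x^3(24x^2-45x+20)$. It vanishes to fourth order at $0$, and
$u_0(1)=u_0''(1)=0$. Hence it belongs to $D(A^2)$ for every $\alpha\in(0,2)$ and
every positive $a\in C^3([0,1])$ with $\alpha a(1)+a'(1)=0$.
\end{remark}

\subsection{Proof of Theorem~\ref{th.whole}}

We first check that Section~\ref{sec.prelim} remains valid for $1\le\alpha<2$.
If $w\in D(A)$, then $(pw')(0)=0$, since $(pw')^2/p$ is integrable and $1/p$ is
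not. Hence $|(pw')(x)|\le\sqrt x\,\|Aw\|$, which proves
Lemma~\ref{lem.spec}~(ii). For $z\in H^1_\alpha$, the product $pw'z$ has an
integrable derivative, and so a limit at $0$. A non-zero limit would bound $z^2$
from below near $0$ by a positive multiple of $1/x$, contrary to $z\in H$. Thus
\eqref{eq.form} holds. The proof of Lemma~\ref{lem.spec}~(i) is unchanged, because
$y/p(y)$ is integrable for $\alpha<2$. We may therefore use the notation of
Section~\ref{sec.proof} and the relations \eqref{eq.mode}--\eqref{eq.g}, none of
which involved the lower bound for $|u_0'|$.

Since $f$ is continuous and $f(1)=0$, there is a least $c\in[\ep_1,1]$ such that
$f=0$ on $[c,1]$. Suppose that $c>\ep_1$. By \eqref{eq.morse} at the point $c$,
there are $\ep\in(\ep_1,c)$ and $\delta>0$ such that
\[
|u_0'(x)|\ge\delta(c-x),\qquad \ep\le x\le c .
\]
As $f=0$ on $[c,1]$, the estimate \eqref{eq.mode} gives $F_\la(c)=0$ and
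\[
\max_{[x,c]}W_\la^2\le C\int_x^cf^2|V_\la'|^2\,dy,\qquad \ep\le x\le c,
\]
where $C=e^K/\min_{[\ep,1]}p$. By the first equation in \eqref{eq.sys},
\[
F_\la(x)^2=\la^2\Big(\int_x^cW_\la\,dy\Big)^2
\le C\la^2(c-x)^2\int_x^cf^2|V_\la'|^2\,dy .
\]
We insert this into \eqref{eq.cs} and divide by $\delta^2(c-x)^2$, to find
\[
f(x)^2\le\frac{SC}{\delta^2}\int_x^cg_3(y)f(y)^2\,dy,\qquad \ep\le x<c .
\]
By \eqref{eq.g}, $g_3\in L^1(\ep,c)$. Gronwall's inequality gives $f=0$ on
$[\ep,c]$, contradicting the choice of $c$. Hence $c=\ep_1$.

Finally, let $\ep_1=0$. As in~\cite{CDY}, we note that
$x^{\alpha-\beta}=b(x)/a(x)$ then has a finite positive limit as $x\to0$. This
forces $\alpha=\beta$, and so $a=b$ on $[0,1]$.
\hfill$\square$

\end{document}
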